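\documentclass[12pt]{article}
\usepackage{times,geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\na}{\nabla}
\newcommand{\vf}{\varphi}
\newcommand{\vk}{\varkappa}
\newcommand{\g}{\gamma}
\newcommand{\tF}{\tilde F}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Rm}{|{\rm Rm}|}
\newcommand{\ZS}{Z_\Sigma}
\newcommand{\rH}{r_{H}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bfseries Short of the Horizon:\\[4pt]
The Conformal Anomaly, Buchdahl's Limit and Gravitational\\[4pt]
Condensate Stars in the Effective Theory of Gravity}\\[2em]
Abstract
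\end{center}

An Effective Field Theory (EFT) of gravity, built from the conformal anomaly and a $4$-form field, has been proposed to replace the black hole horizon by a boundary layer far thicker than the Planck length. The proposal raises two questions:
\begin{enumerate}
\item[(1)] whether the EFT has a static solution of this kind;
\item[(2)] whether the vacuum polarization of conformal matter, in any state, can support a static horizonless body beyond Buchdahl's limit $2GM/r=8/9$ without Planck scale structure.
\end{enumerate}
Both are answered here in the negative. For the action as first proposed, Buchdahl's limit is exact for all values of the couplings. When the complete anomaly is kept, a quantum corrected Buchdahl inequality with explicit constants is proved. It shows that the limit survives, up to corrections that vanish with $L_{Pl}/r$, unless the curvature is Planckian or varies over a Planck length. The proof uses a spinor to absorb the curvature squared terms of the anomaly. It assumes a spherically symmetric exterior, but needs no spatial symmetry of the interior, no positivity of the energy density and no expansion in $\hbar$. In particular, a static gravitational condensate star with the proposed layer of thickness $\sqrt{L_{Pl}\,\rH}$ is not a solution of the EFT.

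\section{Introduction: Two Questions at the Horizon}

\subsection{The Question of the Boundary Layer}

A gravitational condensate star, or gravastar, has a de Sitter core and a Schwarzschild exterior, joined by a thin layer near $\rH=2GM$ \cite{MM04,MM15}. Mottola has proposed that the layer arises from an EFT containing the effective action of the conformal anomaly, with its scalar field $\vf$, and a $4$-form field strength that carries the vacuum energy \cite{Snow,JHEP}. Comparing the anomalous stress tensor with the classical curvature, he estimates the proper thickness of the layer to be
\be
\ell\simeq\sqrt{L_{Pl}\,\rH}\gg L_{Pl}\,,
\label{ell}
\ee
which would justify a mean field treatment. The existence of the solution heads the list of open problems in \cite{Snow}. The later study \cite{EM25} gives a rescaled action for the layer and a variational ansatz as evidence for a solution, but no existence proof.

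\subsection{The Question of Buchdahl's Limit for Quantum Matter}

Buchdahl's bound $2GM/r\le 8/9$ for static fluid spheres \cite{Buch} was extended by Andr\'easson to spherical bodies with non-negative density and radial pressure whose stress tensor has trace $T\le0$. The constant is sharp in that class \cite{And,KS}. Gravastars have negative pressure, and are known to need anisotropic stresses \cite{CFV}. Quantum matter violates the energy conditions, and its anomaly allows $T>0$. None of these results therefore decides whether quantum effects can support the layer.

Semiclassical work has concentrated on particular spherical models. Fluid stars beyond Buchdahl's limit have been found numerically with approximate stress tensors of a minimally coupled scalar \cite{ABCG}. The anomaly has been studied in fluid stars near the limit \cite{Reyes,Weyl25}, and its effective action has been evaluated on stellar backgrounds \cite{RMMV}. Kawai, Yokokura and collaborators use the anomalous trace equation to obtain horizonless interiors of nearly Planckian curvature \cite{KY,HKLY}.

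The purpose of this paper is to show that some Planck scale structure is unavoidable. The main result is Theorem~\ref{T2}, a Buchdahl inequality that holds in the presence of the full anomaly for curvatures up to a fixed fraction of the Planck curvature. Its consequences for the gravastar are drawn in Sec.~\ref{Sec:Star}.

The tools come from geometry. They are Witten's spinor identity \cite{Witten}, its use on bounded regions by Hijazi, Montiel, Zhang and Rold\'an \cite{HMZ,HMR}, and the observation of Bray and Finster that a Witten spinor controls the integral of the squared Riemann tensor \cite{BF}. The case $T\le0$ of the bound is the inequality of \cite{HMZ} applied to a static metric, and is not claimed as new. The new step is to feed an estimate of Bray--Finster type back into the trace equation, where it absorbs the anomaly.

\section{The Trace of the Field Equations}
\label{Sec:Trace}

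In units $\hbar=c=1$ the action of the EFT is
\be
S=\int\! d^4x\sqrt{-g}\,\Big\{\frac{R}{16\pi G}-\frac{b'}{2}\vf\Delta_4\vf
+\frac{\vf}{2}\Big[bC^2+\nu b'\big(E-\tfrac23\Box R\big)\Big]
-\frac{b'}{2}\vf\tF+\frac{\tF^2}{2\vk^4}\Big\}.
\label{S}
\ee
Here $C^2$ is the squared Weyl tensor, $E$ is the Euler density, and
$\Delta_4=\na_a(\na^a\na^b+2R^{ab}-\frac23Rg^{ab})\na_b$. The scalar $\tF$ is dual to $F=dA$, and the $3$-form $A$ is varied independently of the metric.

The parameter $\nu$ distinguishes two versions of the theory. The action written in \cite{Snow} has $\nu=0$, because there the coupling to $\tF$ takes the place of the term $E-\frac23\Box R$. The choice $\nu=1$ keeps that term, as is appropriate when only the torsion dependent part of the Chern--Simons form is identified with $A$ \cite{JHEP}. Both are treated below.

Consider $\delta g_{ab}=2\sigma g_{ab}$ at fixed $\vf$ and $A$. The quantities $\sqrt{-g}\,C^2$, $\sqrt{-g}\,\Delta_4$ and $\sqrt{-g}\,\tF$ do not change, while $\sqrt{-g}\,(E-\frac23\Box R)$ changes by $4\sqrt{-g}\,\Delta_4\sigma$. The trace of Einstein's equations is therefore $R=-8\pi GT$, with
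\be
T=-4V+\nu\,\na_aX^a,\qquad
X^a\equiv2b'\big(\na^a\Box\vf+2R^{ab}\na_b\vf-\tfrac23R\,\na^a\vf\big),
\label{TX}
\ee
where $V=\tF^2/2\vk^4\ge0$ is the vacuum energy density. Neither the $\vf$ equation nor the $A$ equation has been used. Hence (\ref{TX}) also covers the variant of \cite{EM25} in which the coupling to $A$ acts only near the horizon, provided that switching it on adds no stress of its own.

For $\nu=1$ the trace has a second useful form. The $A$ equation gives $\tF=\frac12\vk^4b'\psi$, where $\psi=\vf-\vf_0$ and $\vf_0$ is a constant. Thus $V=\frac12\mu\psi^2$ with $\mu\equiv\frac14\vk^4b'^2$. The $\vf$ equation is
\be
b'\Delta_4\psi+\mu\psi=\tfrac12\cA,\qquad \cA\equiv bC^2+b'\big(E-\tfrac23\Box R\big).
\label{phi}
\ee
Since $\na_aX^a=2b'\Delta_4\psi$, it follows that
\be
T=\cA-2\mu\psi(1+\psi)\le\cA+\tfrac12\mu .
\label{Tmu}
\ee
This is a special case of the condition
\be
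T\le bC^2+b'E+b''\,\Box R+T_0\,,\qquad T_0={\rm const}\ge0 ,
\label{Tgen}
\ee
which is the only field equation needed for the main theorem.

Condition (\ref{Tgen}) is much more general than the EFT. It holds with $T_0=0$ for the exact renormalized stress tensor of conformal matter in every state, since only the anomaly contributes to the trace \cite{Duff}. It remains true when non-negative vacuum energy or matter with non-positive trace is added. A local $C^2$ term in the action has no effect on it, and a local $R^2$ term shifts $b''$. Any other positive trace, for instance from masses or gauge condensates, is to be counted in $T_0$.

The length associated with the anomaly is
\be
L^2\equiv16\pi G\,\big(|b|+|b'|+|b''|\big).
\ee
For the free field content of the Standard Model, with $b''=-\frac23b'$, the coefficients listed in \cite{JHEP} give $L\simeq1.5\,L_{Pl}$.

\section{Static Bodies and the Spinor Identity}
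\label{Sec:Spin}

By a \emph{static body} we mean a smooth metric $g=-N^2dt^2+\bar g$ on $\mathbb R\times\Omega$, with $N>0$ and $\bar g$ independent of $t$. The $3$-manifold $\Omega$ is compact, connected and oriented. Its boundary $\Sigma$ is a sphere of area radius $r$, near which $g$ is spherically symmetric. Nothing is assumed about the symmetry or topology of the rest of $\Omega$. The symbols $\int$ and $\oint$ denote integrals over $\Omega$ and $\Sigma$, with the measures of $\bar g$ multiplied by $N$.

Let $n$ be the outward unit normal to $\Sigma$. The quantity to be bounded is the mean curvature of the worldtube $\mathbb R\times\Sigma$,
\be
H=H_0+2H_1,\qquad H_0=\partial_n\ln N,\qquad H_1=\partial_n\ln r .
\ee
Where $r$ increases outward, write $(\partial_nr)^2=h=1-2Gm/r$ and let $p$ be the radial pressure. The radial Einstein equation is $H_0=G(m+4\pi r^3p)/(r^2\sqrt h)$, so that
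\be
rH-2=\frac{(1-\sqrt h)(1-3\sqrt h)+8\pi Gr^2p}{2\sqrt h}\,.
\label{Hh}
\ee
For $p=0$, the inequality $H\le2/r$ is therefore the same as $0\le2Gm/r\le8/9$.

It is convenient to pass to the Riemannian metric $N^2d\tau^2+\bar g$ on $S^1\times\Omega$. By time reflection symmetry, every non-zero component of the curvature or of its covariant derivative has an even number of time indices. The curvature scalars used below are thus the same in both signatures. From here on all indices are orthonormal and Euclidean.

Every oriented $3$-manifold is spin. We use four component spinors that are independent of $\tau$, Hermitian matrices with $\{\g_a,\g_b\}=2\delta_{ab}$, and $\g_{ab}=\frac12[\g_a,\g_b]$. The Dirac operator is $D=\g_a\na_a$, and
\be
[\na_a,\na_b]\chi=\cR_{ab}\chi,\qquad \cR_{ab}\equiv\tfrac14R_{abcd}\g_{cd},\qquad \g_{ab}\cR_{ab}=-\tfrac12R .
\ee
Along the boundary, the derivative in a principal direction $i$ with principal curvature $H_i$ is $\na_i=\na^\Sigma_i+\frac12H_i\g_i\g_n$, where $\na^\Sigma$ is the intrinsic connection. Hence on $\Sigma$
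\be
\g_n\g_0\na_0\chi=\tfrac12H_0\chi,\qquad
\sum_{i=\theta,\phi}\g_n\g_i\na_i\chi=(H_1-B)\chi ,
\label{bdry}
\ee
where $B=-\sum_{i=\theta,\phi}\g_n\g_i\na_i^\Sigma$. This operator consists of two copies of the Dirac operator of the round sphere. It anticommutes with $\g_n$, and its eigenvalues are $\pm1/r,\pm2/r,\dots$

We use the following facts about boundary conditions of Atiyah--Patodi--Singer type \cite{BB}. Take a formally self-adjoint operator of Dirac type on a compact manifold, with an adapted boundary operator $B$, and require boundary values to lie in the spectral subspace $B<c$. This defines a Fredholm problem whose solutions are smooth up to the boundary. Its index is unchanged by terms of order zero, and increases with $c$ by the number of eigenvalues crossed. If $B$ is invertible and anticommutes with Clifford multiplication by the normal, the problem with $c=0$ is self-adjoint and has index zero.

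These facts apply to $iD$ on $\tau$-independent spinors over $\Omega$. For $c=3/(2r)$ the index is positive. So for every $k>0$ there is a smooth spinor $\chi\not\equiv0$ with
\be
D\chi=k\chi,\qquad P\equiv\oint\lag\chi,B\chi\rag\le\frac{\ZS}{r}\,,
\label{chi}
\ee
where we write
\be
Z=\int|\chi|^2,\qquad \ZS=\oint|\chi|^2,\qquad K=\int|\na\chi|^2 .
\ee
Integrating $\na_a\lag\chi,\g_a\chi\rag=2k|\chi|^2$ gives
\be
0<2kZ\le \ZS .
\label{ZZ}
\ee
Witten's identity is $\na_a\re\lag\chi,\g_{ab}\na_b\chi\rag=|D\chi|^2-|\na\chi|^2-\frac14R|\chi|^2$. With (\ref{bdry}) and $R=-8\pi GT$ it integrates to
\be
K=k^2Z+P-\tfrac12H\ZS+2\pi G\!\int T|\chi|^2 .
\label{Wit}
\ee
This already suffices for a trace of the form (\ref{TX}).

\begin{theorem}\label{T1}
If a static body has $T\le\na_aX^a$ for a smooth static vector field $X$ tangent to $\Omega$, then
\be
H\le\frac2r+8\pi G\,\sup_\Omega|X| .
\label{B1}
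\ee
\end{theorem}

\begin{proof}
Let $\xi=2\pi G\sup|X|$. Integration by parts gives
\[
2\pi G\!\int T|\chi|^2\le\xi\ZS+2\xi\!\int|\chi||\na\chi|\le\xi\ZS+K+\xi^2Z .
\]
Insert this in (\ref{Wit}) and use (\ref{chi}) and (\ref{ZZ}). The result is $H\le2/r+2\xi+(k^2+\xi^2)/k$. Now let $k\to\xi$.
\end{proof}

\section{Buchdahl's Inequality with the Conformal Anomaly}
\label{Sec:Anom}

Theorem~\ref{T1} refers to the field $\vf$, and says nothing if its gradients are very large. A bound in terms of the geometry alone must start from (\ref{Tgen}). Write $\Rm^2=R_{abcd}R_{abcd}$. Replacing the anomaly by its maximum would add to $H$ a term of order $L\sup\Rm$. That term spoils the bound as soon as the curvature reaches $1/(Lr)$, which is smaller than the Planck curvature by a factor $L/r$ and is exactly the scale $\ell^{-2}$ of the proposed layer. A better estimate is needed.

\subsection{The Inequality}

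The relevant tensor is the divergence of the curvature,
\be
Y_{bcd}\equiv\na_aR_{abcd}=\na_cR_{bd}-\na_dR_{bc}\,,
\ee
which vanishes in both Schwarzschild and de Sitter space. Define the \emph{roughness} $j\ge0$ of a static body as the smallest number such that
\be
\int|Y|^2u^2\le\frac1{16L^2}\int\Rm^2u^2+\frac1{10L^4}\int|\na u|^2+j^2\!\int u^2
\label{j}
\ee
for all Lipschitz functions $u$ on $\Omega$. Clearly $j\le\sup|Y|$. Moreover, if $j>0$ then at some point
\be
|Y|^2\ge\frac{\Rm^2}{16L^2}+j^2 .
\label{point}
\ee
So $j$ measures only variations of the curvature over distances of a few $L$ or less. Lemma~\ref{L1} below makes this precise.

\begin{theorem}\label{T2}
If a static body satisfies {\rm(\ref{Tgen})} and has $\Rm\le1/(10L^2)$ throughout $\Omega$, then
\be
H\le\frac2r+e+\sqrt{8\pi G\,T_0+8L^4j^2}\,,
\label{B2}
\ee
where $e$ depends only on the geometry at $\Sigma$:
\be
e=L^2\Big[\Rm\Big(\frac2r+|H_0|+2|H_1|\Big)+\frac14|\partial_nR|\Big]_\Sigma .
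\label{e}
\ee
\end{theorem}

\begin{proof}
Set $L=1$ and take $\chi$ as in (\ref{chi}). Define
\[
Q=\int\Rm^2|\chi|^2,\qquad I=\int|Y||\chi||\na\chi|,\qquad
\Gamma=\oint\re\lag\cR_{nb}\chi,\na_b\chi\rag .
\]

\emph{Step 1: the squared curvature.} The part of $\g_{cd}\g_{ef}$ that is symmetric under exchange of the two pairs is $\epsilon_{cdef}\g_5-\delta_{ce}\delta_{df}+\delta_{cf}\delta_{de}$, with $\g_5=\g_0\g_1\g_2\g_3$. The pseudoscalar $R_{abcd}R_{abef}\epsilon_{cdef}$ vanishes by time reflection. Therefore
\[
\sum_{a,b}|\cR_{ab}\chi|^2=\tfrac18\Rm^2|\chi|^2 .
\]
Since $\cR_{ab}$ is antisymmetric, $\sum_{a,b}\lag\cR_{ab}\chi,\na_a\na_b\chi\rag$ is half of this sum. Hence
\be
\tfrac1{16}\Rm^2|\chi|^2=\na_a\re\lag\cR_{ab}\chi,\na_b\chi\rag
-\re\lag\tfrac14Y_{bcd}\g_{cd}\chi,\na_b\chi\rag-\re\lag\cR_{ab}\na_a\chi,\na_b\chi\rag .
\label{BFid}
\ee
A real antisymmetric matrix $\omega_{cd}$ can be rotated so that its only independent entries are $\omega_{01}$ and $\omega_{23}$. The operator norm of $\frac14\omega_{cd}\g_{cd}$ is then at most $\frac12(|\omega_{01}|+|\omega_{23}|)\le\frac12(\omega_{cd}\omega_{cd})^{1/2}$. By the Schwarz inequality, the last two terms of (\ref{BFid}) are bounded by $\frac12|Y||\chi||\na\chi|$ and $\frac12\Rm|\na\chi|^2$. Integrating, and using $\Rm\le\frac1{10}$,
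\be
Q\le8I+\tfrac45K+16\,\Gamma .
\label{Q}
\ee

\emph{Step 2: closing the estimate.} Apply (\ref{j}) to $u=|\chi|$, which obeys $|\na u|\le|\na\chi|$ almost everywhere. Together with (\ref{Q}) this gives
\[
I\le\int|Y|^2|\chi|^2+\tfrac14K\le\tfrac1{16}Q+\tfrac7{20}K+j^2Z
\le\tfrac12I+\tfrac25K+\Gamma+j^2Z ,
\]
and so
\be
I\le\tfrac45K+2\Gamma+2j^2Z .
\label{I}
\ee

\emph{Step 3: the anomaly.} Let $S_{ab}$ be the traceless Ricci tensor. Then
\[
\Rm^2=C^2+2S_{ab}S_{ab}+\tfrac16R^2,\qquad E=C^2-2S_{ab}S_{ab}+\tfrac16R^2 ,
\]
so $bC^2+b'E\le(|b|+|b'|)\Rm^2$. The contracted Bianchi identity $\na_cR=2Y_{bcb}$ gives $|\na R|\le\sqrt6\,|Y|\le4|Y|$. Hence
\[
\Big|\int|\chi|^2\,\Box R\,\Big|\le8I+|\partial_nR|\,\ZS .
\]
Put $w=16\pi G(|b|+|b'|)\in[0,1]$, so that $16\pi G|b''|=1-w$. Using (\ref{Tgen}), then (\ref{Q}), then (\ref{I}), we find
\begin{align}
2\pi G\!\int T|\chi|^2&\le\tfrac18wQ+(1-w)\big(I+\tfrac18|\partial_nR|\ZS\big)+2\pi GT_0Z\nonumber\\
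&\le I+\tfrac1{10}K+2w\Gamma+\tfrac18|\partial_nR|\ZS+2\pi GT_0Z\nonumber\\
&\le\tfrac9{10}K+2(1+w)\Gamma+\tfrac18|\partial_nR|\ZS+qZ ,
\label{absorb}
\end{align}
where $q=2\pi GT_0+2j^2$. The coefficient of $K$ is less than one, so this term can be absorbed by the left side of (\ref{Wit}).

\emph{Step 4: the boundary.} By spherical symmetry near $\Sigma$, we have $\cR_{ni}=\frac12\sigma_i\g_n\g_i$ there (no sum). Here $\sigma_0$ and $\sigma_\theta=\sigma_\phi\equiv\sigma_1$ are the sectional curvatures of the coordinate planes containing $n$, and $|\sigma_i|\le\frac12\Rm$. Since $\g_n\g_i$ is anti-Hermitian, (\ref{bdry}) gives
\[
\Gamma=\tfrac12\sigma_1P-\tfrac14(\sigma_0H_0+2\sigma_1H_1)\ZS .
\]
The coefficient of $P$ in $P+2(1+w)\Gamma$ is $1+(1+w)\sigma_1$. It is positive and at most $1+\Rm_\Sigma$. Thus (\ref{chi}) implies
\be
P+2(1+w)\Gamma+\tfrac18|\partial_nR|\ZS\le\Big(\frac1r+\frac e2\Big)\ZS .
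\label{edge}
\ee

Finally, insert (\ref{absorb}) and (\ref{edge}) in (\ref{Wit}), and use (\ref{ZZ}):
\[
0\le\tfrac1{10}K\le\frac12\Big(\frac2r+e-H+k+\frac qk\Big)\ZS .
\]
Since $\ZS>0$ and $k>0$ is arbitrary, $H\le2/r+e+2\sqrt q$. Restoring $L$ gives (\ref{B2}).
\end{proof}

\subsection{Geometries Without Planck Scale Structure}

An EFT presupposes that the curvature is small in Planck units and varies slowly over a Planck length. The following definition expresses this, while allowing the curvature to pass through zero and the scale of variation to change from place to place.

Call a static body \emph{resolved} if $\Omega$ can be partitioned into finitely many cells $U$ as follows. Let $\kappa$ be the root mean square of $\Rm$ over $U$, and let $\bar u$ denote the mean of $u$ over $U$. Each cell has a length $\lambda$ and a number $\Lambda\ge1$ such that
\begin{enumerate}
\item[(i)] $\int_U(u-\bar u)^2\le\lambda^2\int_U|\na u|^2$ for all Lipschitz $u$;
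\item[(ii)] $\Rm\le\Lambda\kappa$ and $|Y|\le\Lambda\kappa/\lambda$ on $U$;
\item[(iii)] $\lambda\ge6\Lambda L$ and $\Lambda^2\kappa\le1/(10L^2)$.
\end{enumerate}
Condition (i) says that the cell is no larger than about $\lambda$. For $\Lambda$ of order one, (ii) holds when the curvature changes by at most its own typical size over the distance $\lambda$. Condition (iii) keeps both $\lambda$ and $\kappa$ away from the Planck scale.

\begin{lemma}\label{L1}
A resolved static body has $\Rm\le1/(10L^2)$ and $j=0$.
\end{lemma}

\begin{proof}
The first claim is immediate from (ii) and (iii). On each cell,
\begin{align*}
\kappa^2\!\int_Uu^2&=\int_U\Rm^2\bar u^2+\kappa^2\!\int_U(u-\bar u)^2\\
&\le2\int_U\Rm^2u^2+(2\Lambda^2+1)\kappa^2\!\int_U(u-\bar u)^2
\le2\int_U\Rm^2u^2+3\Lambda^2\kappa^2\lambda^2\!\int_U|\na u|^2 .
\end{align*}
Multiply by $\Lambda^2/\lambda^2$ and use (ii) and (iii). This gives
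\[
\int_U|Y|^2u^2\le\frac1{18L^2}\int_U\Rm^2u^2+\frac3{100L^4}\int_U|\na u|^2 .
\]
Summing over the cells proves (\ref{j}) with $j=0$.
\end{proof}

Consider now a resolved body made of conformal matter in any state, together with any vacuum energy $V\ge0$ and any matter of non-positive trace. Then $T_0=j=0$, and Theorem~\ref{T2} reads $H\le2/r+e$. Suppose that on $\Sigma$ the stresses are $O(r^{-4})$ and their radial derivatives are $O(r^{-5})$, as for vacuum polarization outside a macroscopic body. Then (\ref{Hh}) gives
\be
\frac{2Gm}{r}\le\frac89+O\Big(\frac{L_{Pl}^2+L^2}{r^2}\Big).
\label{Buch}
\ee
The correction is fixed by the exterior. It does not grow as the interior curvature and its rate of variation increase toward the limits set by (iii).

\section{Gravitational Condensate Stars}
\label{Sec:Star}

It is not necessary to approach the boundary layer in order to apply these bounds. Take for $\Sigma$ the sphere $r=\frac{25}{24}\rH$, which lies a macroscopic distance outside it. In the Schwarzschild geometry $h=\frac1{25}$ there, so $rH=\frac{14}5$ and $re=O(L^2/r^2)$. The corrections to this exterior are estimated in \cite{Snow} to be of relative order $\epsilon^2$, where $\epsilon=M_{Pl}/M\sim10^{-38}$ for a solar mass. We require only the much weaker conditions
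\be
rH\ge\tfrac52,\qquad re\le\tfrac14 .
\label{ext}
\ee

For $\nu=1$, Theorem~\ref{T2} applies with $T_0=\mu/2$, by (\ref{Tmu}). The coupling $\mu$ is a free parameter, but a condensate core forces it to be small. We say that a static solution has a \emph{condensate core} if there are a connected open set $\Omega_c\subset\Omega$ on which $\frac14\rho_V\le V\le\rho_V$, and a smooth function $\eta\ge0$ of compact support in $\Omega_c$ with $\int\eta=1$, such that
\be
\rho_V\ge\frac1{32\pi Gr^2}\,,\qquad
\Pi\equiv2|b'|\!\int|\Delta_4\eta|+\frac12\int\eta\,|\cA|<\frac1{64\pi Gr^2}\,.
\label{core}
\ee
The proposed de Sitter interior has $\rho_V=3/(8\pi G\rH^2)$. A bump function of width $\rH/2$ gives $\Pi=O(|b'|/\rH^4)$ there. So (\ref{core}) holds for it whenever $\rH\gg L$.

\begin{lemma}\label{L2}
A static solution of the theory with $\nu=1$ that has a condensate core satisfies $\mu\le\Pi$.
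\end{lemma}

\begin{proof}
Define $\psi_c>0$ by $\mu\psi_c^2=\frac12\rho_V$. On $\Omega_c$ the field $\psi$ has one sign, and $\psi_c\le|\psi|\le2\psi_c$. Multiply (\ref{phi}) by $\eta$ and integrate by parts. This gives $\mu\psi_c\le\Pi\max(1,\psi_c)$. If $\psi_c<1$, then $\frac12\rho_V=\mu\psi_c^2\le\Pi$, which contradicts (\ref{core}). Hence $\psi_c\ge1$ and $\mu\le\Pi$.
\end{proof}

\begin{corollary}
Consider static bodies that satisfy {\rm(\ref{ext})}, with static $\vf$ and any value of $\vk$.
\begin{enumerate}
\item[{\rm(a)}] For $\nu=0$, none solves the field equations of {\rm(\ref{S})}.
\item[{\rm(b)}] For $\nu=1$, any solution has $\sup|X|\ge1/(16\pi Gr)$.
\item[{\rm(c)}] For $\nu=1$, no solution with a condensate core is resolved.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\nu=0$, (\ref{TX}) gives $T\le0$. Theorem~\ref{T1} then gives $rH\le2$, contrary to (\ref{ext}). For $\nu=1$, (\ref{TX}) and Theorem~\ref{T1} give (b). For (c), Lemma~\ref{L2} yields $8\pi Gr^2T_0\le4\pi Gr^2\Pi<\frac1{16}$. If the body were resolved, Lemma~\ref{L1} and Theorem~\ref{T2} would give $rH<2+\frac14+\frac14$, again contrary to (\ref{ext}).
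\end{proof}

Part (a) settles the existence problem for the action of \cite{Snow}, with no restriction on the curvature. Part (c) excludes a resolved layer of any thickness and any profile when the complete anomaly is kept.

Part (b) shows how far the estimate (\ref{ell}) falls short. In the proposed layer, $\vf$ and $\ln N$ change by amounts of order one over the distance $\ell$, so that $|X|\lesssim|b'|\,\ell^{-3}$. Then
\be
16\pi Gr\,|X|\lesssim\frac{L^2\rH}{\ell^3}\sim\sqrt\epsilon\sim10^{-19},
\ee
whereas (b) requires this quantity to reach one.

Moving $\Sigma$ inward strengthens the conclusion. Suppose that the geometry is Schwarzschild down to a proper distance $d\ll\rH$ from the would-be horizon, with $L\ll\rH$. On that sphere $H\simeq1/d$ and $e\ll H$. By (\ref{point}) and (\ref{B2}), to leading order in $d/\rH$ and $L/\rH$, at least one of the following must hold:
\be
\sup\Rm>\frac1{10L^2}\,,\qquad\quad T_0\ge\frac1{16\pi Gd^2}\,,\qquad\quad
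|Y|^2\ge\frac{\Rm^2}{16L^2}+\frac1{16L^4d^2}\ \ \text{somewhere}.
\label{alt}
\ee
For a layer with the single scale $d$, we have $\Rm\lesssim d^{-2}$ and $|Y|\lesssim d^{-3}$. The first and third alternatives then both require $d\lesssim L$. This replaces the estimate (\ref{ell}). For $d\sim\ell$ and a solar mass, the second alternative would need a positive non-anomalous trace of order $(10^9\,{\rm GeV})^4$.

There is a simple physical reason for the failure. In the classical limit the layer has a surface tension $M/4\pi\rH^2$ and no surface energy \cite{MM15,EM25}, so the integral of its trace is $2M$. The large stress used to obtain (\ref{ell}) is proportional to ${\rm diag}(-3,1,1,1)$ and has no trace. Vacuum energy contributes a trace of the wrong sign. What remains is the anomaly, of order $\ell^{-4}$, acting in a redshifted volume of order $\rH\ell^2$. It supplies about $\rH/\ell^2\sim M_{Pl}$ instead of $2M$.

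The results are consistent with the semiclassical models mentioned in the Introduction. The interiors of \cite{KY,HKLY} have curvature of order $L^{-2}$, the scale of the first alternative in (\ref{alt}). The stars of \cite{ABCG} contain non-conformal matter, and for such bodies Theorem~\ref{T2} is a lower bound on $T_0$.

\section{Summary and Outlook}

The trace of the semiclassical Einstein equations is enough to enforce Buchdahl's limit on static bodies of conformal matter, unless their geometry has structure at the Planck scale. The quantitative statement is (\ref{B2}). It does not depend on the quantum state, on the sign of the energy density, or on the Weyl invariant terms that the anomaly effective action omits.

For the EFT of \cite{Snow}, the existence problem for static gravitational condensate stars therefore has a negative answer. With the action as first written there is no such solution. With the complete anomaly there is none whose geometry is resolved. These conclusions concern the proposed mechanism for the boundary layer, and they leave the cosmological applications of the EFT untouched.

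Several questions are not settled here:
\begin{itemize}
\item Rotating and time dependent bodies, for which the passage to a Riemannian metric is not available.
\item Condensate stars less compact than Buchdahl's limit.
\item Solutions of the theory with $\nu=1$ that have Planck scale structure, which the theorems do not exclude.
\item Extensions of the EFT with a sector of large positive trace, as the second alternative in (\ref{alt}) requires.
\item The optimal constants in Theorem~\ref{T2}.
\end{itemize}

\end{document}
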